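\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand\cS{{\mathcal S}}
\newcommand\cM{{\mathcal M}}
\newcommand\cU{{\mathcal U}}
\newcommand\bbC{{\mathbb C}}
\newcommand\bu{{\boldsymbol u}}
\newcommand\bv{{\boldsymbol v}}
\newcommand\bp{{\boldsymbol p}}
\newcommand\bq{{\boldsymbol q}}
\newcommand\bff{{\boldsymbol f}}
\newcommand\bal{{\boldsymbol \alpha}}
\newcommand\bde{{\boldsymbol \delta}}
\newcommand\sa{{\mathsf a}}
\newcommand\sbb{{\mathsf b}}
\newcommand\ep{\varepsilon}
\newcommand\bz{\bar\zeta}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}

\begin{document}
\title{Darboux transformations for pencils of bilinear forms and
anisotropic integrable equations on a sphere}
\author{Claude}
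\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Darboux matrix for Lax operators preserving a pencil of
bilinear forms $C+zT$, where $C$ is symmetric and $T$ is symmetric or
skew-symmetric. With it we extend the B\"acklund transformation, the local
symmetry and the discrete equation found by Mikhailov, Papamikos and Wang for
the vector sine-Gordon equation to an anisotropic equation containing an
arbitrary symmetric matrix. We prove that the Darboux matrix generates
commuting local flows of arbitrarily high order and that the discrete equation
is three-dimensionally consistent. We obtain Lax-Darboux representations and
infinite hierarchies of symmetries for all six Volterra-type lattices on a
sphere classified by Adler, and Lax representations for all four hyperbolic
equations on a sphere classified by Meshkov and Sokolov.
\end{abstract}

\section{Introduction}

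A single Darboux matrix can tie together a partial differential equation, a
differential-difference equation, a Yang-Baxter map and a partial difference
equation. Mikhailov, Papamikos and Wang \cite{MPW} worked out these links for
the vector sine-Gordon equation. All their equations are invariant under
rotations. We show that this invariance is not needed: their Darboux matrix is
a reflection with respect to a very degenerate pencil of quadratic forms, and
the whole scheme works for an arbitrary pencil. It also works for a pencil
spanned by a symmetric and a skew-symmetric form.

Our main example is the anisotropic vector sine-Gordon equation
\begin{equation}\label{asG}
D_t\Big(\frac{D_x\bal}{\beta}\Big)=\gamma\,\bal,\qquad
\beta^2+|\bal|^2=1,\qquad \gamma^2+\bde^TR\bde=1,\qquad
\bde=\frac{D_x\bal}{\beta},
\end{equation}
where $\bal\in\mathbb R^n$ and $R$ is any constant real symmetric matrix. The
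equation of \cite{MPW} is the case $R=0$, $\gamma=1$. We put
$\bv=(\beta,\bal)\in S^n$, $\hat R=\diag(0,R)$ and $K_\nu=I-\nu^2\hat R$.

In Theorem \ref{thBT} we derive the B\"acklund transformation
\begin{equation}\label{BT}
D_t\bu=-\frac{a}{2\nu}(\bv_1-\bv),\quad
a(\bde_1-\bde)=-\nu(\gamma_1+\gamma)\frac{\bal_1+\bal}{|\bv_1+\bv|},\quad
\bu=\frac{\bv_1+\bv}{|\bv_1+\bv|},
\end{equation}
where $a^2=\bu^TK_\nu\bu$. The chain of these transformations has an infinite
commutative hierarchy of local symmetries (Theorem \ref{thK}). Its first member
is
\begin{equation}\label{Klat}
\bv_\tau=\frac{|\bv_{-1}+\bv|^2(\bv_1+\bv)-|\bv_1+\bv|^2(\bv_{-1}+\bv)}
{(\bv_1+\bv)^TK(\bv_{-1}+\bv)+|\bv_1+\bv|_K\,|\bv_{-1}+\bv|_K},
\qquad |x|_K^2=x^TKx,
\end{equation}
with $K=K_\nu$. Permutability of two transformations gives the
three-dimensionally consistent equation (Theorem \ref{thquad})
\begin{equation}\label{quad}
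\bv_{1,1}=-\bv_{0,1}+2\frac{\bff^T\bv_{0,1}}{|\bff|^2}\,\bff,\qquad
\bff=(\nu^2-\mu^2)\bp+2\mu\sigma\bq,\qquad \sigma=\mu\,\bp^TK_\nu\bq-\nu ab,
\end{equation}
where
\[
\bp=\frac{\bv_{1,0}+\bv}{|\bv_{1,0}+\bv|},\quad
\bq=\frac{\bv_{0,1}+\bv}{|\bv_{0,1}+\bv|},\quad
a^2=\bp^TK_\nu\bp,\quad b^2=\bq^TK_\mu\bq .
\]
For $R=0$ and $a=b=\gamma=1$ these are the main equations of \cite{MPW}.

The construction also gives new results in the isotropic case. Adler \cite{A08}
found that six families V1--V6 of isotropic Volterra-type lattices on a sphere
satisfy the necessary integrability conditions, and that each has at least one
higher symmetry. The spin chain V6 was known before, see \cite{ASY}. Adler
related V3 to V6 and left open the question of substitutions for the other
lattices. One case of V5 was settled in \cite{MPW}. In Theorem \ref{thlist} we
give Lax-Darboux representations and commuting symmetries of arbitrarily high
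order for the whole list and all values of its parameters. We also answer
Adler's question for every lattice except V4, for which we do not find a
substitution. The lattices V1 and V2 require the skew-symmetric type of pencil.

Meshkov and Sokolov \cite{MS14} classified the vector hyperbolic equations on a
sphere with integrable third order symmetries. They found four equations with
their B\"acklund transformations and asked for Lax representations.
Proposition \ref{prMS} provides them.

Several ingredients are due to others. Lax operators built from a symmetric
pencil go back to Golubchik and Sokolov \cite{GS} and Skrypnyk \cite{Skr}. We
claim no novelty for this type of operator, two of which form the Lax pair of
(\ref{asG}). B\"acklund transformations for the evolution equation of
\cite{GS}, which shares one Lax operator with (\ref{asG}), were found by direct
computation in \cite{MS02,Bal}. For a symmetric pencil our basic lattice
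(\ref{master}) is a projective form of Adler's anisotropic spin chain
\cite{A00}, and our Yang-Baxter map is the geometric map of \cite{ABS,DR}. The
use of a rank one point to obtain local quantities is classical \cite{FT}. The
use of linear problems to produce Miura transformations was developed in
\cite{BI}.

The paper is organised as follows. Section \ref{sec2} sets up the Lax-Darboux
scheme for a pencil. Section \ref{sec3} contains the Darboux matrix and the
hyperbolic equations. Section \ref{sec4} deals with local symmetries and
Adler's list, and Section \ref{sec5} with re-factorisation and equation
(\ref{quad}). A lemma on formal series is proved in the Appendix.

\section{The Lax-Darboux scheme for a pencil of bilinear forms}\label{sec2}

We fix $\ep=\pm1$ and constant $m\times m$ matrices $C=C^T$, $T=\ep T^T$ such
that $B(z)=C+zT$ is invertible for generic $z$. We write
\[
\la x,y\ra_z=x^TB(z)y,\quad x\wedge y=xy^T-yx^T,\quad
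W^\dagger(z)=W(\ep z)^T,\quad [W,W']_B=WBW'-W'BW .
\]
Thus $B^\dagger=B$ and $\la x,y\ra_z=\la y,x\ra_{\ep z}$. The notation
$x\equiv y \bmod u$ means that $x-y$ is a multiple of $u$.

Our Lax operators have the form $D-WB$, where $D$ is a derivation, $W$ is
rational in $z$ and $W^\dagger=-W$. The corresponding condition on a Darboux
matrix is $M^\dagger BM=B$. The map $\Psi\mapsto M\Psi$ takes $D-WB$ to
$D-W_1B$ if
\begin{equation}\label{LD}
D(M)=W_1BM-MWB .
\end{equation}
Iteration gives variables at the sites $j\in\mathbb Z$ and a shift $\cS$. We
write $f_j=\cS^j(f)$. A function is \emph{local} if it involves finitely many
sites. Unless reality is mentioned, variables are complex and we work at
generic points. A root of an algebraic equation is treated as an additional
variable attached to its edge.

Let $\ep=1$, and let $U,V$ be skew-symmetric and independent of $z$. The
operators
\begin{equation}\label{lax}
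\mathcal L=D_x-UB,\qquad \mathcal A=D_t-z^{-1}VB
\end{equation}
commute if and only if
\begin{equation}\label{zc}
D_t(U)=[V,U]_T,\qquad D_x(V)=[U,V]_C .
\end{equation}
These brackets are computed by the rule
$[U,x\wedge y]_C=(UCx)\wedge y+x\wedge(UCy)$.

\section{Invariant Darboux matrix and hyperbolic equations}\label{sec3}

For $\kappa\in\bbC$ we put $\zeta=z-\kappa$ and $\bz=\ep z-\kappa$ (the bar is
not complex conjugation). We define
\begin{equation}\label{M}
\Sigma_\kappa=\{u\ne0:\ \la u,u\ra_z=\zeta+\bz\ \text{ for all }z\},\qquad
M_\kappa(u)=I-\frac{uu^TB(z)}{z-\kappa},\quad u\in\Sigma_\kappa .
\end{equation}
For $\ep=1$ the constraints are $u^TTu=2$ and $\la u,u\ra_\kappa=0$. For
$\ep=-1$ there is one constraint, $u^TCu=-2\kappa$.

Let $F=-uu^T/\zeta$, so that $M=I+FB$, and let $\check M=I+BF$. Then
$BM=\check MB$, and the constraint gives
\begin{equation}\label{ids}
Mu=-\frac{\bz}{\zeta}\,u,\qquad u^T\check M=-\frac{\bz}{\zeta}\,u^T,\qquad
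\check M^{-1}=I-\frac{Buu^T}{\bz}=M^\dagger .
\end{equation}
Hence $M^\dagger BM=B$, and (\ref{LD}) is equivalent to
\begin{equation}\label{LDF}
D(F)=W_1\check M-MW .
\end{equation}

\begin{Pro}\label{prD}
Let $\kappa\neq0$, and let $W=-W^\dagger$ be regular at $\kappa$. Suppose that
$u\in\Sigma_\kappa$ satisfies $D(u)\equiv(WB)(\ep\kappa)\,u \bmod u$. Then the
matrix $W_1$ defined by (\ref{LD}) satisfies $W_1^\dagger=-W_1$ and is regular
at $\kappa$ and $\ep\kappa$. The difference $W_1-MWM^\dagger$ is regular at all
other points and vanishes at infinity.
\end{Pro}
\begin{proof}
By (\ref{ids}) and (\ref{LDF}),
\[
W_1-MWM^\dagger=D(F)M^\dagger=\frac{D(u)u^T}{\bz}-\frac{uD(u)^T}{\zeta}
+\frac{\la D(u),u\ra_z}{\zeta\bz}\,uu^T .
\]
This proves the last claim. It also gives $W_1^\dagger=-W_1$, because
$\la D(u),u\ra_z=-\la u,D(u)\ra_z$. With $r=WBu-D(u)$ we obtain
\[
W_1=W-\frac{ru^T}{\bz}+\frac{ur^\dagger}{\zeta}
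+\frac{\la u,r\ra_z}{\zeta\bz}\,uu^T .
\]
By assumption $r=gu+\bz s$, where $g$ is independent of $z$ and $s$ is regular
at $\kappa$ and $\ep\kappa$. Therefore
\[
W_1=W-su^T+us^\dagger+h\,uu^T,\qquad h=(2g+\la u,s\ra_z)/\zeta ,
\]
and $h(\ep z)=-h(z)$. If $\ep=1$, then $h=0$. If $\ep=-1$, then $h$ is odd and
regular at $-\kappa$, and so it is regular at $\kappa$.
\end{proof}

\subsection{The anisotropic vector sine-Gordon equation}\label{ssG}

We take $\ep=1$, $m=n+2$, and denote the first two basis vectors by $e_0,e_1$.
Let
\begin{equation}\label{pencil}
C=\diag(0,1,I_n),\qquad T=\diag(1,0,R),\qquad Q=\diag(-1,1,I_n).
\end{equation}
Then $Ce_0=Te_1=0$ and $QBQ=B$. In (\ref{lax}) we put
\[
U=w\wedge e_1,\quad V=v\wedge e_0,\quad v=(0,\beta,\bal),\quad
w=(\gamma,0,\bde),\quad v^TCv=w^TTw=1 .
\]
Equations (\ref{zc}) become $w_t\equiv VTw \bmod e_1$ and
$v_x\equiv UCv \bmod e_0$, that is,
\begin{equation}\label{sys}
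\bde_t=\gamma\bal,\quad \gamma_t=-\bal^TR\bde,\qquad
\bal_x=\beta\bde,\quad \beta_x=-\bal^T\bde .
\end{equation}
This is equation (\ref{asG}) in a form which remains regular at $\beta=0$ and
$\gamma=0$.

For real $\nu\ne0$ we write the points of $\Sigma_{-\nu^2}$ as $\sqrt2\,p$,
where
\[
p=(a,\nu\bu),\qquad |\bu|=1,\qquad a^2=\bu^TK_\nu\bu .
\]
The last $n$ components of $\bu$ form a vector $\bu'$.

\begin{The}\label{thBT}
Consider a smooth real solution of (\ref{sys}) on a simply connected domain.
Every real initial value of $p$ extends to a smooth real function $p(x,t)$ such
that
\begin{equation}\label{cM}
\cM_\nu(p)=Q\Big(I-\frac{2pp^TB(z)}{z+\nu^2}\Big)
\end{equation}
is a Darboux matrix. The new solution is smooth on the same domain and equals
\begin{equation}\label{new}
\bv_1=-\bv+2(\bu^T\bv)\bu,\quad \gamma_1=-\gamma+2a\theta,\quad
\bde_1=\bde-2\nu\theta\bu',\quad \theta=a\gamma+\nu\,\bde^TR\bu' .
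\end{equation}
Where $\bv_1+\bv\ne0$, the two solutions are related by (\ref{BT}).
\end{The}
\begin{proof}
Let $\phi$ solve $\mathcal L\phi=\mathcal A\phi=0$ at $z=-\nu^2$ with the given
initial value. It is real and nowhere zero. It stays isotropic for $B(-\nu^2)$,
since the linear problems preserve this form. The vector $e_0$ is not
isotropic, so $\phi^TC\phi>0$. Thus $p=\nu\phi/\sqrt{\phi^TC\phi}$ is smooth,
and Proposition \ref{prD} applies to both operators, with
$M=M_{-\nu^2}(\sqrt2p)$.

The transformed operators are again of the form (\ref{lax}), with the
coefficients
\[
M(\infty)UM(\infty)^T=(M(\infty)w)\wedge e_1,\qquad
M(0)VM(0)^T=(M(0)v)\wedge e_0 .
\]
Here $M(\infty)w=w-2\theta p$ and $M(0)v=v-2\nu^{-1}(\bu^T\bv)p$. The
constraints on $w$ and $v$ persist, because $M(\infty)$ preserves $T$ and
$M(0)$ preserves $C$. Conjugation by $Q$ now gives (\ref{new}).

Changing the sign of $p$ if necessary, we have $\bu=(\bv_1+\bv)/|\bv_1+\bv|$.
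Elimination of $\theta$ gives the second equation in (\ref{BT}). Finally,
$z^{-1}VBp\equiv av \bmod e_0$, and hence
$\nu\bu_t=a(\bv-(\bu^T\bv)\bu)=\frac a2(\bv-\bv_1)$.
\end{proof}

For $R=0$, $a=\gamma=1$ and $z=\lambda^2$, conjugation by
$\diag(\lambda,I_{n+1})$ turns (\ref{lax}) and (\ref{cM}) into the Lax pair and
the Darboux matrix of \cite{MPW}. For $n=1$ and
$\bv=(\cos\vartheta,\sin\vartheta)$, equation (\ref{asG}) is the known modified
sine-Gordon equation $\vartheta_{xt}=\sqrt{1-R\vartheta_x^2}\,\sin\vartheta$.

\subsection{The equations of Meshkov and Sokolov}

Let $K,L$ be symmetric matrices with $\det(K+zL)\not\equiv0$, and let $c$ be a
constant. On the quadric $u^TKu=1$ we consider
\begin{equation}\label{MS}
u_{xt}=\frac{u^TLu_x-h\sigma}{q}\,u_t-(u_x^TKu_t)\,u,
\end{equation}
\[
q=u^TLu,\qquad h^2=(u^TLu_x)^2+q(1-u_x^TLu_x),\qquad
\sigma^2=1+\frac{cq}{u_t^TKu_t}.
\]
Only the product $h\sigma$ matters, and for $c=0$ we choose $\sigma=-1$. For a
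rescaled vector $y=ru$, $r^2=y^TKy$, the equation reads
\[
y_{xt}\equiv\frac{y^TKy_t}{r^2}\,y_x+\frac{y^TLy_x-r^2h\sigma}{y^TLy}\,y_t
\ \bmod y,\qquad r^4h^2=(y^TLy_x)^2+y^TLy\,(r^2-y_x^TLy_x).
\]
Normalise $|y|=1$, and let $R$ here denote the matrix of the second scalar
product of \cite{MS14}. The choices $(K,L)=(I,I)$, $(R,I)$, $(I,R)$ and
$(R+bI,R)$ give the four equations (2.4)--(2.7) of that paper, with the
independent variables interchanged in the first.

\begin{Pro}\label{prMS}
Equation (\ref{MS}) is equivalent to $[\mathcal L,\mathcal A]=0$ for the
operators (\ref{lax}) with
\[
C=\diag(-1,K),\quad T=\diag(0,L),\quad U=e_0\wedge(0,w),\quad
V=\rho\,\hat u\wedge\hat u_t ,
\]
where $\hat u=(1,u)$, $w=u_x-fu$, $f=(u^TLu_x-h)/q$ and $\rho=(\sigma-1)/q$.
\end{Pro}
\begin{proof}
We have $w^TLw=1$, $u^TLw=h$ and $u^TKw=-f$. The first equation in (\ref{zc})
is
\[
w_t=\rho\big((u_t^TLw)u-hu_t\big).
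\]
Both sides are $L$-orthogonal to $w$ and $h\neq0$, so it suffices to compare
them modulo $u$. This gives $u_{xt}\equiv(f-\rho h)u_t \bmod u$, which is
(\ref{MS}), since the constraint fixes the coefficient of $u$.

Now assume (\ref{MS}). Then $\hat u_x=UC\hat u+f\hat u$ and
$\hat u_{xt}\equiv UC\hat u_t+(f-\rho h)\hat u_t \bmod\hat u$. The second
equation in (\ref{zc}) therefore reduces to $\rho_x+\rho(2f-\rho h)=0$. We
differentiate the identity $(u_t^TKu_t)(2\rho+q\rho^2)=c$, using
\[
q_x=2(h+fq),\qquad (u_t^TKu_t)_x=2(f-\rho h)\,u_t^TKu_t .
\]
The result is $\sigma\,(\rho_x+\rho(2f-\rho h))=0$, as required.
\end{proof}

\section{Local symmetries and Volterra-type lattices on a sphere}\label{sec4}

\subsection{The hierarchy associated with the Darboux matrix}

Let $m\ge3$, and consider sequences $u_j\in\Sigma_\kappa$ with
$\la u_{j+1},u_j\ra_\kappa\neq0$. Both signs of $\ep$ and all values of
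$\kappa$ are allowed. Lemma \ref{lem} in the Appendix, with $\sa=-u$ and
$\sbb=u$, gives a series with local coefficients such that
\[
G=\sum_{i\ge0}G^{[i]}\zeta^i,\qquad
G^{[0]}=\frac{u_{-1}u^T}{\la u,u_{-1}\ra_\kappa},\qquad
G_1\check M=MG,\qquad \tr(GB)=1 .
\]
For $l\ge1$ we denote by $H$ the principal part of $\zeta^{-l}G$ and set
$W^{(l)}=H^\dagger-H$.

\begin{The}\label{thH}
For every $l\geq1$, equation (\ref{LD}) with $M=M_\kappa(u)$ and $W=W^{(l)}$ is
equivalent to a local evolutionary equation $D_l(u)=\eta^{(l)}$ on
$\Sigma_\kappa$. These flows commute, and their orders are unbounded. The first
flow is
\begin{equation}\label{master}
u_\tau=\frac{u_1}{\la u_1,u\ra_\kappa}-\frac{u_{-1}}{\la u,u_{-1}\ra_\kappa}
-\frac12\Big(\frac{u_1^TTu}{\la u_1,u\ra_\kappa}
-\frac{u^TTu_{-1}}{\la u,u_{-1}\ra_\kappa}\Big)u ,
\end{equation}
and it corresponds to
\begin{equation}\label{W1}
W^{(1)}=\frac1{\la u,u_{-1}\ra_\kappa}
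\Big(\frac{uu_{-1}^T}{\ep z-\kappa}-\frac{u_{-1}u^T}{z-\kappa}\Big).
\end{equation}
\end{The}
\begin{proof}
The rational function $E=H_1\check M-MH$ vanishes at infinity, and its only
pole is $\kappa$. Since $G_1\check M=MG$, we may replace $H$ in $E$ by the
regular series $H-\zeta^{-l}G$. So the pole is simple, and
\[
E=\frac{uf^T+gu^T}{\zeta},\qquad f^T=-u^TB(\kappa)G^{[l]},\qquad
g=G^{[l]}_1B(\kappa)u .
\]
Next, $\tr(HB)=\zeta^{-l}+\tr(G^{[l-1]}T)$. Thus the trace of
$EBM^{-1}=H_1B-MHBM^{-1}$ equals $c=(\cS-1)\tr(G^{[l-1]}T)$, which does not
depend on $z$. Computing the same trace from (\ref{ids}), and then replacing
$z$ by $\ep z$, we find
\begin{equation}\label{trace}
\la f,u\ra_z+\la u,g\ra_z=-c\bz,\qquad \la u,f\ra_z+\la g,u\ra_z=-c\zeta .
\end{equation}
It follows from (\ref{ids}) and (\ref{trace}) that
\[
H_1^\dagger\check M-MH^\dagger=ME^\dagger\check M
=-\frac{Mfu^T+ug^T\check M}{\zeta}=-\frac{fu^T+ug^T+c\,uu^T}{\zeta}.
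\]
Subtracting $E$ gives
\[
W^{(l)}_1\check M-MW^{(l)}=-\frac{\eta u^T+u\eta^T}{\zeta},\qquad
\eta=f+g+\frac c2\,u .
\]
So (\ref{LDF}) is equivalent to $D_l(u)=\eta$. By (\ref{trace}) we have
$\la\eta,u\ra_z+\la u,\eta\ra_z=0$, which means that $\eta$ is tangent to
$\Sigma_\kappa$. For $l=1$, substitution of $H=G^{[0]}/\zeta$ gives
\[
\zeta E=\frac{uu_1^T}{\la u_1,u\ra_\kappa}
-\frac{u_{-1}u^T}{\la u,u_{-1}\ra_\kappa}-c\,uu^T ,
\]
and (\ref{master}) follows.

The curvature $Z=D_i(W^{(l)})-D_l(W^{(i)})-[W^{(i)},W^{(l)}]_B$ is rational and
vanishes at infinity. It is regular at $\kappa$ by Lemma \ref{lem}(iii), and at
$\ep\kappa$ because $Z^\dagger=-Z$. Hence $Z=0$ and
$[D_i,D_l]M=Z_1BM-MZB=0$, so the flows commute. The claim about the orders is
also in Lemma \ref{lem}(iii).
\end{proof}

For example, take $\ep=-1$, $C=I$, $\kappa=-\frac12$ and $T=-2\Omega$. We
obtain a chain on the unit sphere which is integrable for every skew-symmetric
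matrix $\Omega$:
\[
\bu_\tau=\frac{\bu_1-(\bu^T\bu_1)\bu}{\bu_1^T(I+\Omega)\bu}
-\frac{\bu_{-1}-(\bu^T\bu_{-1})\bu}{\bu^T(I+\Omega)\bu_{-1}} .
\]

\subsection{Miura transformations and the symmetries of the B\"acklund chain}

We fix $z_0\ne\kappa,\ep\kappa$ and put $\cU^{(l)}=(W^{(l)}B)(z_0)$. We also
allow $z_0=\ep\kappa\ne\kappa$. In that case we replace $W^{(l)}$ in this
definition by $W^{(l)}-(\zeta^{-l}G)^\dagger$, which is regular at $z_0$. The
replacement preserves (\ref{LD}), since $G_1^\dagger=MG^\dagger M^\dagger$. It
preserves the vanishing of the curvature by Lemma \ref{lem}(iii).

\begin{Pro}\label{prM}
Let $\mathcal X$ be a manifold of lines on which $M(z_0)$ acts and to which the
vector fields $\cU^{(l)}$ are tangent, with
$\dim\mathcal X=\dim\Sigma_\kappa$. Suppose that the equation $v_1=M(z_0)v$ in
$\mathcal X$ has a local analytic solution $u=u(v,v_1)\in\Sigma_\kappa$ whose
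direction depends on $v$. Then the local flows
\[
D_l(v)\equiv\cU^{(l)}v \bmod v
\]
commute, have unbounded orders, and are mapped by $u(v,v_1)$ to the flows of
Theorem \ref{thH}. In particular they imply (\ref{LD}).
\end{Pro}
\begin{proof}
We differentiate $v_1=M(z_0)v$ along the $l$-th flow and compare the result
with (\ref{LD}). This shows that the differential of the map
$u\mapsto M(z_0)v\in\mathcal X$ annihilates $D_l(u)-\eta^{(l)}$. That map has a
local right inverse and the dimensions agree, so its differential is invertible.
Hence $D_l(u)=\eta^{(l)}$. The commutator of two flows acts on $v$ by the
curvature at $z_0$, which is zero. Lemma \ref{lem}(iii), applied in the
variables $v_j$, shows that the orders are unbounded.
\end{proof}

Conversely, (\ref{LD}) and the equation for $v$ at one site imply the equation
at all sites, whenever $M(z_0)$ is invertible. As in \cite{MPW}, we call
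(\ref{LD}) a Lax-Darboux representation of the lattice for $v$.

\begin{The}\label{thK}
Let $K$ be any symmetric matrix for which the denominator of (\ref{Klat}) is
not identically zero. Then (\ref{Klat}) has a Lax-Darboux representation and
belongs to a commutative hierarchy of local flows of unbounded order. For
$K=K_\nu$ these flows extend to symmetries of the chain of transformations of
Theorem \ref{thBT}.
\end{The}
\begin{proof}
We take $B=\diag(z,\,I+z\nu^{-2}(I-K))$ and $\kappa=-\nu^2$. For $K=K_\nu$ this
is the pencil (\ref{pencil}). The gauge transformation
$\Psi_j\mapsto Q^j\Psi_j$ replaces $\cM_\nu(p_j)$ by $M_\kappa(u_j)$, where
$u_j=\sqrt2\,Q^jp_j$. All our constructions commute with $Q$, so the flows for
$p$ do not depend explicitly on $j$.

Let $z_0=0$, and let $\mathcal X$ consist of the lines in
$\bbC^{n+2}/\bbC e_0$, represented by unit vectors $\bv$. Proposition
\ref{prM} applies with $\bu=(\bv_1+\bv)/|\bv_1+\bv|$ and $a=|\bu|_K$. We have
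$\la p,Qp_{-1}\ra_\kappa=\nu^2(\bu^TK\bu_{-1}+aa_{-1})$, and (\ref{W1}) gives
\[
\nu^2\bv_\tau=\frac{(\bu_{-1}^T\bv)\bu-(\bu^T\bv)\bu_{-1}}
{\bu^TK\bu_{-1}+aa_{-1}} .
\]
This is (\ref{Klat}) after scaling $\tau$ by $2\nu^2$.

The B\"acklund chain consists of the equations (\ref{LD}) for $(D,W)=(D_x,U)$
and $(D_t,z^{-1}V)$. We extend the flows by
$D_l(w)\equiv(W^{(l)}B)(\infty)\,w \bmod e_1$. In both cases
\[
Z=D_l(W)-D(W^{(l)})+[W,W^{(l)}]_B
\]
is regular at $\kappa$ by Lemma \ref{lem}(ii). The equations for $v$ and $w$
say that $Z$ has no residue at $0$ and vanishes at infinity. So $Z=0$. The
linearisation of (\ref{LD}) along $D_l$ is $Z_1BM-MZB=0$, and it is therefore
satisfied.
\end{proof}

\subsection{Adler's list}

Let $\bv\in S^n$, $n\ge2$, and put
\[
s=\bv^T\bv_1,\qquad \xi_+=\bv_1-s\bv,\qquad \xi_-=\bv_{-1}-s_{-1}\bv .
\]
Up to scaling of $\tau$, the flip $\bv_j\mapsto(-1)^j\bv_j$ and the same
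alternation of signs of the square roots, the lattices of \cite{A08} are
\begin{align*}
\bv_\tau&=\frac{a_{-1}\xi_+-a\xi_-}{\xi_+^T\xi_-},\qquad a=s-\frac1s,\tag{V1}\\
\bv_\tau&=\frac{a_{-1}\xi_+-a\xi_-}{\xi_+^T\xi_-+aa_{-1}},\qquad
a^2-2ksa+s^2=1,\tag{V2}\\
\bv_\tau&=\frac{(s_{-1}-1)\xi_+-(s-1)\xi_-}
{\xi_+^T\xi_-+(s-1)(s_{-1}-1)(k-bb_{-1})},\qquad
b^2=\frac{s+1}{s-1}-k,\tag{V3}\\
\bv_\tau&=\frac{(s_{-1}-1)\xi_+-(s-1)\xi_-}{\bv_1^T\bv_{-1}-1},\tag{V4}\\
\bv_\tau&=\frac{(s_{-1}+1)\xi_+-(s+1)\xi_-}
{\xi_+^T\xi_-+(s+1)(s_{-1}+1)+k\sqrt{s+1}\sqrt{s_{-1}+1}},\qquad
k=0,2,\tag{V5}\\
\bv_\tau&=\frac{\xi_+}{s+\delta}-\frac{\xi_-}{s_{-1}+\delta},\qquad
\delta=0,-1.\tag{V6}
\end{align*}
The constant $k$ in V2 and V3 is arbitrary.

\begin{The}\label{thlist}
Each of the lattices V1--V6 has a Lax-Darboux representation and belongs to a
commutative hierarchy of local flows of unbounded order. Each of V1, V2, V3, V5
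and V6 is mapped to a case of (\ref{master}) by an explicit substitution.
\end{The}
\begin{proof}
\emph{V6.} For $\delta=0$ this is (\ref{master}) with $\ep=-1$, $B=I$,
$\kappa=-\frac12$ and $u=\bv$. For $\delta=-1$ we take $\ep=1$,
$B=\diag(z,I)$, $\kappa=-1$ and $u=\sqrt2\,(1,\bv)$, and scale $\tau$ by $2$.

\emph{V5.} For $k=2$ this is (\ref{Klat}) with $K=I$. For $k=0$ it is V2 with
$k=1$ and $a=s+1$.

\emph{V2.} Choose $r$ with $r+r^{-1}=2k$, so that the equation for $a$ becomes
$(a/r-s)(ra-s)=1$. We take $\ep=-1$, $B=I$, $\kappa=-\frac12(1+r^2)$ and
$z_0=\kappa+1$. Then $\zeta=1$ and $\bz=r^2$ at $z_0$. Put
\[
u=g\Big(\xi_++\frac ar\,\bv\Big),\qquad g^2=\frac{r^2}{a(a-rs)} .
\]
Since $1-s^2+a^2/r^2=(1+r^2)a(a-rs)/r^2$, we have $u^Tu=-2\kappa$. Moreover
$M(z_0)\bv=\bv-(u^T\bv)u=-(g^2a/r)\bv_1$. Thus Proposition \ref{prM} applies,
with $\mathcal X$ the space of all lines. The equation for $a$ shows that
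$u_{-1}$ is proportional to $\xi_-+ra_{-1}\bv$. By (\ref{W1}),
\[
\cU^{(1)}\bv=\frac{r^{-2}(u_{-1}^T\bv)u-(u^T\bv)u_{-1}}{u^Tu_{-1}}
\equiv\frac1r\,\frac{a_{-1}\xi_+-a\xi_-}{\xi_+^T\xi_-+aa_{-1}}\ \bmod\bv .
\]
For $k\ne0$ the vector $u$ satisfies V6 with $\delta=0$, after scaling. For
$k=0$ it satisfies (\ref{master}) on the cone $u^Tu=0$.

\emph{V1.} We take $\ep=-1$, $B=I$, $\kappa=-\frac12$, the exceptional point
$z_0=\frac12$, and
\[
u=\frac{\bv-s\bv_1}{\sqrt{1-s^2}} .
\]
Then $u^Tu=1$ and $M(z_0)\bv=s\bv_1$. The vector $u$ is proportional to
$\xi_++a\bv$, and $u_{-1}=\xi_-/|\xi_-|$. In this case
$\cU^{(1)}=-G^{[0]}-(G^{[1]})^T$, and
$G^{[0]}\bv=a\xi_-/(\xi_+^T\xi_-)$.

To find the second term, write $G=\psi\chi^T/(\chi^T\psi)$ as in Lemma
\ref{lem}. The series $\psi$ is proportional to $M_{-1}\psi_{-1}$, so it can be
normalised as
\[
\psi=u_{-1}-\zeta\,\frac{u_{-2}}{u_{-1}^Tu_{-2}}+O(\zeta^2).
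\]
From $u_{-1}^T\bv=u_{-2}^T\bv_{-1}=0$ we get
$\psi^T\bv=\zeta|\xi_-|/s_{-1}+O(\zeta^2)$. Hence
\[
(G^{[1]})^T\bv=\frac{|\xi_-|^2}{s_{-1}}\,\frac{u}{u^T\xi_-}
\equiv-\frac{a_{-1}\xi_+}{\xi_+^T\xi_-}\ \bmod\bv .
\]
So the first flow of Proposition \ref{prM} is V1, and $u$ satisfies V6 with
$\delta=0$.

\emph{V3.} For $k=1$ the flip turns V3 into V5 with $k=2$. For $k\ne1$ we take
$\ep=1$, $B=\diag(z,I)$, $\kappa=k/(1-k)$ and $z_0=-1$. Let $\mathcal X$
consist of the isotropic lines of $B(z_0)$, represented by $\hat v=(1,\bv)$.
Put $r^2=1-k$, $w_+=\xi_+/(s-1)$ and $w_-=\xi_-/(s_{-1}-1)$. We define
$u\in\Sigma_\kappa$ as a multiple of
\[
y=\frac{\hat v_1-\hat v}{s-1}+h\hat v=\big(h,\ w_++(1+h)\bv\big),\qquad
h=r(b-r).
\]
This is possible because $|w_+|^2=-b^2-k$ implies $\la y,y\ra_\kappa=0$. We
have $\la y,\hat v\ra_{z_0}=1$, so the reflection $M(z_0)$ interchanges the two
isotropic lines in the plane of $\hat v$ and $\hat v_1$. Thus Proposition
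\ref{prM} applies.

The number $h'=-r(b+r)$ satisfies $(s-1)hh'=h+h'$. Therefore $u_{-1}$ is a
multiple of $y'=(h'_{-1},\,w_-+(1+h'_{-1})\bv)$. Now
$\la y',\hat v\ra_{z_0}=1$ and
$\la y,y'\ra_\kappa=w_+^Tw_-+k-bb_{-1}$. By (\ref{W1}),
\[
\bv_\tau=\frac{(k-1)(w_+-w_-)}{w_+^Tw_-+k-bb_{-1}},
\]
which is V3 after scaling $\tau$.

\emph{V4.} We take $\ep=1$, $\kappa=0$, the constant form $B=\diag(-1,I)$ and
$\hat v=(1,\bv)$. In place of (\ref{M}) we use the matrix
\[
M=I+\frac{(z^{-1}-1)\,\hat v\hat v_1^T+(z-1)\,\hat v_1\hat v^T}{s-1}\,B ,
\]
known from the theory of discrete isothermic surfaces \cite{BDPP}. It
multiplies $\hat v$ by $z^{-1}$ and $\hat v_1$ by $z$, and it fixes their
orthogonal complement. Lemma \ref{lem} applies with $\sa=\hat v/(s-1)$ and
$\sbb=\hat v_1$. Let $P(z)$ be the principal part of the series $\Gamma^{(l)}$
defined there. We set
\[
W^{(l)}=P(1)-P(z),\qquad \cU=W^{(l)}B,\qquad
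D_l(\hat v)\equiv\cU(\infty)\hat v \bmod\hat v .
\]
For $l=1$ we have $P=z^{-1}\hat v_{-1}\wedge\hat v_1/(\bv_1^T\bv_{-1}-1)$, and
the flow is V4 with $\tau$ reversed.

To verify (\ref{LD}), split the orthogonal Lie algebra of $B$ into the
eigenspaces $\mathfrak g_-,\mathfrak g_0,\mathfrak g_+$ of ${\rm Ad}\,M$, with
eigenvalues $z^{-1},1,z$. We denote components by superscripts. The line of
$\hat v$ is fixed by $\mathfrak g_-\oplus\mathfrak g_0$, and that of $\hat v_1$
by $\mathfrak g_0\oplus\mathfrak g_+$. Hence $D_l(M)=[\Omega,M]$, where
$\Omega=\cU(\infty)^++\cU_1(\infty)^-$. The defect in (\ref{LD}), multiplied by
$M^{-1}$, is
\[
E=\Omega-\cU_1+M(\cU-\Omega)M^{-1}.
\]
It does not change if $\cU$ is replaced by the regular series
$\cU+\Gamma^{(l)}B$. So $E^+$, $E^0$ and $zE^-$ are regular at $z=0$. They are
bounded at infinity by the choice of $\Omega$, and they vanish at $z=1$. Thus
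$E=0$.

The curvature of two flows is also regular at $0$ by Lemma \ref{lem}(iii),
bounded at infinity and zero at $z=1$. So it vanishes, and the flows commute.
Their orders are unbounded by the same lemma.
\end{proof}

\section{Re-factorisation, Yang-Baxter maps and a partial difference
system}\label{sec5}

\subsection{The Yang-Baxter map of a pencil}

Let $\kappa,\omega$ be nonzero, with $\omega\ne\kappa,\ep\kappa$. For
$x\in\Sigma_\kappa$ and $y\in\Sigma_\omega$ we put
\begin{equation}\label{YB}
X=\frac{x-Py}{\Delta},\quad Y=\frac{y-P'x}{\Delta},\qquad
P=\frac{\la x,y\ra_\kappa}{\kappa-\omega},\quad
P'=\frac{\la x,y\ra_\omega}{\omega-\kappa},\quad \Delta^2=1-PP' .
\end{equation}

\begin{The}\label{thYB}
If $\Delta\neq0$, then $X\in\Sigma_\kappa$, $Y\in\Sigma_\omega$ and
\begin{equation}\label{refac}
M_\kappa(x)M_\omega(y)=M_\omega(Y)M_\kappa(X).
\end{equation}
On vectors taken up to sign, (\ref{YB}) is the only solution of (\ref{refac})
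and is a Yang-Baxter map. Moreover,
\begin{equation}\label{comp}
x=\Delta\,M_\omega(y)\big|_{z=\ep\kappa}\,X,\qquad
Y=\Delta\,M_\kappa(X)\big|_{z=\ep\omega}\,y .
\end{equation}
\end{The}
\begin{proof}
Linear interpolation gives $\la x,y\ra_z=P(z-\omega)+P'(z-\kappa)$. Hence
\[
\la x,y\ra_z+\la y,x\ra_z=P\la y,y\ra_z+P'\la x,x\ra_z .
\]
Expanding the products, we obtain $\la X,X\ra_z=\la x,x\ra_z$,
$\la Y,Y\ra_z=\la y,y\ra_z$ and $\la Y,X\ra_z=-\la x,y\ra_z$. We also have
$X+PY=\Delta x$ and $Y+P'X=\Delta y$. By partial fractions, both sides of
(\ref{refac}) are equal to
\[
I-\Delta\Big(\frac{xX^T}{z-\kappa}+\frac{Yy^T}{z-\omega}\Big)B .
\]
Formulas (\ref{comp}) follow from
$\Delta\la X,y\ra_z=P'(z-\kappa)-P(\ep z-\omega)$.

Now consider a product $M_\kappa(x)M_\omega(y)\cdots$ whose poles lie in
distinct orbits of $z\mapsto\ep z$. All factors after the first are regular and
invertible at $\kappa$, so the image of the residue at $\kappa$ is $\bbC x$.
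This determines $\pm x\in\Sigma_\kappa$. By induction the product determines
all its factors. Both sides of the Yang-Baxter equation reverse the order of
the poles in the same triple product, and therefore they coincide
(cf.\ \cite{Ves,MPW}).
\end{proof}

For $\ep=1$, the points $X$ and $Y$ are the second intersections of the line
$xy$ with two quadrics of the pencil, as in \cite{ABS,DR}. The map of
\cite{MPW} corresponds to a pencil of concentric spheres. For $\ep=-1$ and
$T=0$ we recover the map for polarisations of matrix KdV solitons \cite{Ves}.

\subsection{The discrete anisotropic vector sine-Gordon equation}

We return to the pencil (\ref{pencil}). Let $\mu,\nu$ be nonzero real numbers
with $\mu^2\ne\nu^2$. We attach real vectors $p=(a,\nu\bp)$ and $q=(b,\mu\bq)$
to the edges leading from $\bv$ to $\bv_{1,0}$ and $\bv_{0,1}$. The Bianchi
permutability condition is
\begin{equation}\label{bianchi}
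\cM_\nu(p_{0,1})\cM_\mu(q)=\cM_\mu(q_{1,0})\cM_\nu(p).
\end{equation}

\begin{The}\label{thquad}
\begin{enumerate}
\item[\rm(a)] The vector $\bff$ in (\ref{quad}) never vanishes. Condition
(\ref{bianchi}) is equivalent to
\begin{equation}\label{edge}
(a_{0,1},\,\bp_{0,1})=\pm\big((\mu^2-\nu^2)a-2\nu\sigma b,\ \bff\big)/|\bff|
\end{equation}
together with the formula in which the two directions are interchanged. Both
paths around the square give the same value of $\bv_{1,1}$, namely
(\ref{quad}).
\item[\rm(b)] If $\bv_{1,0}$ and $\bv_{0,1}$ are obtained from a solution of
(\ref{sys}) by Theorem \ref{thBT}, then $\bv_{1,1}$ belongs to a solution which
is a transform of both.
\item[\rm(c)] Equation (\ref{quad}), with the roots propagated by (\ref{edge}),
is three-dimensionally consistent.
\item[\rm(d)] The hierarchies of Theorem \ref{thK}, with $K=K_\nu$ in the first
direction and $K=K_\mu$ in the second, are symmetries of (\ref{quad}).
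\end{enumerate}
\end{The}
\begin{proof}
(a) Condition (\ref{bianchi}) is (\ref{refac}) for
$(x,y,X,Y)=\sqrt2\,(Qp_{0,1},q,p,Qq_{1,0})$. By (\ref{comp}) it requires
\begin{equation}\label{prop}
p_{0,1}\parallel\cM_\mu(q)\big|_{z=-\nu^2}\,p,\qquad
q_{1,0}\parallel\cM_\nu(p)\big|_{z=-\mu^2}\,q .
\end{equation}
Since $\la q,p\ra_{-\nu^2}=\nu\sigma$, the first vector is proportional to
$Q((\nu^2-\mu^2)p+2\nu\sigma q)$. It is nonzero and isotropic for $B(-\nu^2)$,
so it is not a multiple of $e_0$. Hence $\bff\ne0$, and normalisation gives
(\ref{edge}).

Conversely, define $p_{0,1}$ by (\ref{edge}). The matrix $M_\omega(y)$ is an
involution for $\ep=1$, so $x-Py$ is a nonzero multiple of $X$. Thus
$\Delta\ne0$, and Theorem \ref{thYB} gives (\ref{bianchi}). Finally, we apply
(\ref{bianchi}) at $z=0$ to $v$. Modulo $e_0$, the two sides give the two
values of $\bv_{1,1}$.

(b) By (\ref{prop}), the vector $p_{0,1}$ is proportional to a solution of the
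linear problems at $z=-\nu^2$ for the potentials at the vertex $(0,1)$. The
same holds for $q_{1,0}$ at $z=-\mu^2$ and the vertex $(1,0)$. So Theorem
\ref{thBT} applies to both, and the results agree by (\ref{bianchi}).

(c) Attach a third vector $r$, with a third pole, to the initial vertex. By
(\ref{prop}), its translate along the first two directions is obtained by
applying to $r$ one side of (\ref{bianchi}), evaluated at the third pole. The
two orders of translation correspond to the two sides, so they agree. The same
holds for $p$ and $q$. Thus (\ref{bianchi}) holds on all six faces of the cube,
and $\bv_{1,1,1}$ does not depend on the path.

(d) We omit the factors $Q$, which commute with the construction. Let one row
evolve by $D_l$, and let $D_l(q)\equiv(W^{(l)}B)(-\mu^2)\,q \bmod q$. By
(\ref{LD}) this preserves the second relation in (\ref{prop}). Let
$\widetilde W$ be the transform of $W^{(l)}$ by $N=M_{-\mu^2}(\sqrt2q)$. By
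(\ref{refac}) it satisfies (\ref{LD}) for the next row.

By Proposition \ref{prD}, the matrix $\widetilde W$ vanishes at infinity and
has only one pole, $-\nu^2$. Its principal part there is that of
$NW^{(l)}N^\dagger$. By (\ref{refac}), (\ref{comp}) and the uniqueness in Lemma
\ref{lem}(i), $NGN^\dagger$ is the series $G$ of the next row. Hence
$\widetilde W$ is the matrix $W^{(l)}$ of the next row, and $\bv_{0,1}$ evolves
by the same flow. The other direction is treated in the same way.
\end{proof}

\section*{Appendix}

Let $M$ be a local matrix, rational in $z$, which involves only sites $j\ge0$
and satisfies $M^\dagger BM=B$. Put $\check M=(M^\dagger)^{-1}=BMB^{-1}$. We
assume that near $z=\kappa$
\[
M=\zeta^{-1}\sa\sbb^TB(\kappa)+O(1),\qquad
\check M=\zeta^{-1}B(\kappa)\sa\sbb^T+O(1),\qquad
d=\sbb^TB(\kappa)\sa_{-1}\neq0,
\]
and that the direction of the vector $\sa$ depends on the site $0$.

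\begin{Lem}\label{lem}
\begin{enumerate}
\item[\rm(i)] There is a unique series $G=\psi\chi^T/(\chi^TB\psi)$ with
$\psi=\sa_{-1}+O(\zeta)$, $\chi=\sbb+O(\zeta)$ and $G_1=MGM^\dagger$. Its
coefficients are local.
\end{enumerate}
Put $\Gamma^{(l)}=\zeta^{-l}G$ if $\ep\kappa\ne\kappa$, and
$\Gamma^{(l)}=\zeta^{-l}G-(\zeta^{-l}G)^\dagger$ if $\ep\kappa=\kappa$.
\begin{enumerate}
\item[\rm(ii)] If $D$ commutes with $\cS$ and satisfies (\ref{LD}) with
$W^\dagger=-W$, then $D(\Gamma^{(l)})=[W,\Gamma^{(l)}]_B$.
\item[\rm(iii)] Suppose that $(D_l,W^{(l)})$, $l\ge1$, are such pairs, that
$W^{(l)}$ is local, and that $N^{(l)}=W^{(l)}+\Gamma^{(l)}$ is regular at
$\kappa$. Then
\[
D_i(W^{(l)})-D_l(W^{(i)})-[W^{(i)},W^{(l)}]_B
=D_i(N^{(l)})-D_l(N^{(i)})-[N^{(i)},N^{(l)}]_B ,
\]
so the left hand side is regular at $\kappa$. The orders of the flows $D_l$ are
unbounded.
\end{enumerate}
\end{Lem}
\begin{proof}
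(i) The condition on $G$ means that $M\psi=\Lambda\psi_1$ and
$\chi_1^T\check M=\Lambda'\chi^T$ for some scalar series $\Lambda,\Lambda'$.
Normalise $\psi$ by $\sbb^TB(\kappa)\psi=d$. Then
$\zeta M\psi=d\,\sa+\zeta M'\psi$ with $M'$ regular, and $\psi_1$ is the
normalisation of this vector. Each coefficient of $\psi_1$ is thereby expressed
through lower coefficients of $\psi$. This gives existence, uniqueness and
locality. The argument for $\chi$ is the same, with the shift reversed. Both
$\Lambda$ and $\Lambda'$ have simple poles with nowhere vanishing residues.

(ii) Put $y=D(\psi)-WB\psi$. Differentiating $M\psi=\Lambda\psi_1$, we get
$My=\Lambda y_1+D(\Lambda)\psi_1$. Hence
\[
M(y\wedge\psi)M^T=\Lambda^2\,\cS(y\wedge\psi).
\]
Suppose that $y\wedge\psi$ is not identically zero, and let $\zeta^k$ be the
lowest power in it. The right hand side then contains $\zeta^{k-2}$. The left
hand side does not, because the residue of $M$ has rank one and $y\wedge\psi$
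is skew-symmetric. So $y$ is a multiple of $\psi$.

In the same way, the equation $D(\check M)=BW_1\check M-\check MBW$ shows that
$D(\chi^T)+\chi^TBW$ is a multiple of $\chi^T$. The scalar factors cancel in
$G$, so $D(G)=[W,G]_B$. If $\ep\kappa=\kappa$, applying $\dagger$ gives the
same equation for $G^\dagger$.

(iii) If $\ep\kappa=\kappa$, the series $f=\psi^\dagger B\psi$ satisfies
$f=\Lambda^\dagger\Lambda f_1$. Comparison of the lowest powers gives $f=0$,
and similarly for $\chi$. Thus $GBG^\dagger=G^\dagger BG=0$. In all cases,
therefore, $[\Gamma^{(i)},\Gamma^{(l)}]_B=0$. The identity now follows by
expanding its right hand side and using (ii).

Suppose that all $D_l(M)$ involve only sites $j\ge-r$, for some $r\ge0$. Then
so do all $W^{(l)}$: otherwise the lowest site of $W^{(l)}$ would occur in
(\ref{LD}) only in the last term. For even $l$ we have
$\Gamma^{(l)}=\zeta^{-l}\Gamma^{(0)}$, so $W^{(l)}$ determines the first $l$
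coefficients of $\Gamma^{(0)}$. Hence $\Gamma^{(0)}$ is independent of the site
$-r-1$. Now
\[
\Gamma^{(0)}=\Phi\,\cS^{-r}(\Gamma^{(0)})\,\Phi^\dagger,\qquad
\Phi=M_{-1}\cdots M_{-r},
\]
and $\Phi$ is invertible and independent of that site. It follows that
$\Gamma^{(0)}$ is independent of the site $-1$. However, $\Gamma^{(0)}B$ at
$\zeta=0$ has the simple eigenvalue $1$ with eigenvector $\sa_{-1}$, whose
direction depends on the site $-1$. This contradiction completes the proof.
\end{proof}

\end{document}
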